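\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bH}{\mathbb H}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sX}{\mathsf X}
\newcommand{\ii}{\mathrm i}

\title{The optimal remainder for boundary spin correlations\\ in non-integrable Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
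\maketitle

\begin{abstract}
We study the critical Ising model in the half-plane with a weak, even, finite range perturbation. We prove that the correlation of $m$ boundary spins at mutual distances at least $d$ equals a constant to the power $m$ times $\Pf(1/(y_i-y_j))$, with relative error at most $\exp(Cmd^{-2}\log(1+d))-1$. The bound is optimal in both $m$ and $d$. In particular the logarithm cannot be removed: the two-point function has a relative correction $\kappa x^{-2}\log x$, and we show in an example that $\kappa\neq0$. The previous estimate was an additive error $C^m m!\,d^{-m/2-\theta}$ with $\theta<1$. The proof combines a multiscale analysis, carried to second order in the irrelevant terms, with an inequality for the minors of the limiting Pfaffian.
\end{abstract}

\tableofcontents

\section{Introduction}

In a planar Ising model with free boundary conditions, the correlation of an even number of boundary spins is the Pfaffian of their two-point functions \cite{GBK}. For the critical square lattice in the half-plane, the two-point function is proportional to $1/x$, with relative corrections of order $x^{-2}$ \cite{MW}. Non-planar or multi-spin couplings destroy the exact solution, but universality predicts that they do not change the leading behavior at long distances.

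Aizenman, Duminil-Copin, Tassion and Warzel \cite{ADTW} proved that the Pfaffian relations hold asymptotically for finite range ferromagnetic pair interactions of any strength. For weak perturbations of either sign, Cava, Giuliani and Greenblatt \cite{CGG} identified the scaling limit, using the fermionic renormalization group developed in \cite{S00,GGM,AGG22,AGG23}. For $m$ spins at distances at least $d$, they bound the remainder by
\begin{equation}\label{old}
C(\theta)^m\,|\lambda|\,m!\,d^{-m/2-\theta},\qquad \theta<1,\quad|\lambda|<\lambda_1(\theta),
\end{equation}
where $\lambda$ is the strength of the perturbation and $\lambda_1(\theta)$ may vanish as $\theta\to1$. More recently, the preprints \cite{OA1,OA2} have established conformal universality of bulk correlations and of interfaces for weak square-symmetric perturbations.

Here we determine the true size of the remainder for boundary spins. The factor $d^{-\theta}$ in \eqref{old} becomes $d^{-2}\log d$, the factorial disappears, and the estimate becomes a relative one, with an error that is linear in $m$ as long as it is small. We also prove that the logarithm is present, so that \eqref{old} is false for $\theta=2$. This agrees with the physical picture of corrections to scaling. The leading irrelevant bulk operators have dimension four, and one of them, $T\bar T$, appears to be absent from the nearest-neighbor model \cite{CHPV}. That operator is known to produce logarithms in correlation functions \cite{Cardy}.

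\paragraph{The models under consideration.}
Let $\Lambda=(\bZ/L\bZ)\times\{1,\dots,M\}$, with $L$ even and free boundary conditions in the vertical direction. The Hamiltonian is
\[
H_\Lambda(\sigma)=-\sum_{i=1}^2J_i\sum_{z,\,z+e_i\in\Lambda}\sigma_z\sigma_{z+e_i}-\lambda\sum_{X\subset\Lambda}V(X)\sigma_X,\qquad \sigma_X=\prod_{z\in X}\sigma_z .
\]
Here $J_1,J_2>0$, and $V$ is real, translation invariant, of finite range, and supported on sets of even cardinality. We do not assume any reflection symmetry. Put $t_i=\tanh\beta J_i$. The critical point $\beta_0$ at $\lambda=0$ solves $t_2=(1-t_1)/(1+t_1)$, and $t_i^0$ denotes the value of $t_i$ there.

\paragraph{Boundary spin correlations.}
We identify $y\in\bZ$ with the boundary site $(y,1)$ of $\bH=\bZ\times\{1,2,\dots\}$. For $Y=\{y_1>\dots>y_m\}$ with $m$ even, let
\[
d=\min_i(y_i-y_{i+1}),\qquad \varepsilon_d=\frac{\log(1+d)}{d^2},\qquad P(Y)=\Pf\Big(\frac{1_{i\ne j}}{y_i-y_j}\Big)_{i,j\le m}.
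\]
We set $P(\emptyset)=1$; one has $P(Y)>0$ (Lemma \ref{minors}). The half-plane limit means $L,M\to\infty$ with $C_\star^{-1}\le L/M\le C_\star$, for a fixed $C_\star$.

\paragraph{Main result.}

\begin{theorem}\label{main}
Fix $V,J_1,J_2$. There are $\lambda_0,C>0$ and analytic functions $\beta_c,a,\kappa,\kappa_0$ on $|\lambda|<\lambda_0$, with $\beta_c(0)=\beta_0$, $a(0)=1/(\pi t_2^0)$ and $\kappa(0)=0$, such that the following holds. For real $\lambda$ and $\beta=\beta_c(\lambda)$, the half-plane limit $\langle\sigma_Y\rangle_\lambda$ exists for every $Y$. It extends analytically to $|\lambda|<\lambda_0$, and on this disc:
\begin{enumerate}
\item[(i)] For every even $m$ and every $Y$,
\begin{equation}\label{rel}
\left|\frac{\langle\sigma_Y\rangle_\lambda}{a(\lambda)^{m/2}P(Y)}-1\right|\le e^{Cm\varepsilon_d}-1 .
\end{equation}
\item[(ii)] The two-point function $G(x)=\langle\sigma_x\sigma_0\rangle_\lambda$ satisfies, uniformly in $\lambda$ and $x\ge2$,
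\begin{equation}\label{two}
G(x)=\frac{a(\lambda)}x\left[1+\frac{\kappa(\lambda)\log x+\kappa_0(\lambda)}{x^2}+O\Big(\frac{(\log x)^C}{x^3}\Big)\right].
\end{equation}
\item[(iii)] With $G$ extended to an odd function on $\bZ$,
\[
\big|\langle\sigma_Y\rangle_\lambda-\Pf\big(G(y_i-y_j)\big)\big|\le C|\lambda|\,|a(\lambda)|^{m/2}P(Y)\,\frac m{d^2}\,e^{Cm\varepsilon_d}.
\]
\item[(iv)] If $V(X)=1$ for $X=\{z-e_2,z+e_2\}$ and $V(X)=0$ otherwise, then
\[
\kappa(\lambda)=\frac{16}\pi\,\beta_0\sinh^3(2\beta_0J_1)\,\lambda+O(\lambda^2).
\]
\end{enumerate}
\end{theorem}

In \cite{CGG} the comparison is with a critical nearest-neighbor model with dressed couplings $t^*(\lambda)=(t_1^*,\frac{1-t_1^*}{1+t_1^*})$. Denote its correlations by $\langle\cdot\rangle_{0,t^*}$. The choice of $t_1^*$ turns out to be immaterial.

\begin{corollary}\label{cor}
Let $t_1^*(\lambda)$ be any analytic function with $t_1^*(0)=t_1^0$, and put
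\[
Z_{\rm spin}=(\pi t_2^*a)^{1/2},\qquad R_\bH(Y)=\langle\sigma_Y\rangle_\lambda-Z_{\rm spin}^m\langle\sigma_Y\rangle_{0,t^*}.
\]
For $\lambda$ in a disc independent of $Y$,
\begin{equation}\label{new}
|R_\bH(Y)|\le C|\lambda|\,|a|^{m/2}P(Y)\big(e^{Cm\varepsilon_d}-1\big)\le (C')^m|\lambda|\,d^{-m/2-2}\log(1+d).
\end{equation}
For the interaction in (iv) these bounds are sharp. There is $c>0$ such that, for small $\lambda>0$ and $d\ge d_0(\lambda)$, one has $R_\bH(\{d,0\})\ge c\lambda d^{-3}\log d$. Moreover, for every even $m$, the supremum of the left side of \eqref{rel} over the sets $Y$ with the given $m$ and $d$ is at least $e^{c\lambda m\varepsilon_d}-1$.
\end{corollary}

As in \cite{CGG}, $\lambda$ has to be small. Note also that \eqref{rel} gives only an upper bound on the correlation when $m\varepsilon_d$ is large.

\paragraph{Overview of the proof.}
We take from \cite{CGG,AGG22} the Grassmann representation, recalled in Section \ref{sec2}. Section \ref{sec3} is a self-contained multiscale construction, including the counterterms and the half-plane limit. Its main ideas come from \cite{GGM,AGG22,AGG23,CGG}: the quartic term is irrelevant by anticommutativity, potentials split into bulk and edge parts, and one component of the field vanishes at the boundary. The formulation in Banach spaces is close to \cite{GMR}. One difference is that our weight per field grows with the scale, which records the strong decay of terms of high degree.

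Section \ref{sec4} contains the two new steps. First, in the spirit of Symanzik's effective actions \cite{Sym}, we match the flow to second order with that of a local bare action. This reduces $G$ to finitely many diagrams, for which the $x^{-2}$ term vanishes by parity and a single tadpole produces the logarithm. Second, we bound the ratios $P(Y\setminus\{y,y'\})/P(Y)$ in mean square and build these ratios into the norms. This gives the dependence on $m$. Appendix \ref{app} proves (iv).

\section{Grassmann representation of the generating function}\label{sec2}

\subsection{The fermionic integral}

Let $\phi=(\phi_+,\phi_-)$ be a Grassmann field, antiperiodic in the horizontal direction on $\Lambda$. Let $\sA[b,\delta]$ be the antisymmetric operator that acts on $e^{\ii(kz_1+k_2z_2)}$ by the matrix
\[
\begin{pmatrix}\ii\delta(k)&e^{\ii k_2}-b(k)\\ b(-k)-e^{-\ii k_2}&-\ii\delta(k)\end{pmatrix}.
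\]
On $\bH$ and $\Lambda$ it is defined by restriction. Equivalently, $\phi_+=0$ in row $0$ and $\phi_-=0$ in row $M+1$. Put
\[
\sA^\beta=t_2\,\sA\Big[\frac{1-t_1^2}{t_2|1+t_1e^{\ii k}|^2},\ \frac{2t_1\sin k}{t_2|1+t_1e^{\ii k}|^2}\Big],
\]
where $|1+t_1e^{\ii k}|^2$ stands for $1+t_1^2+2t_1\cos k$.

\begin{proposition}[\cite{CGG,AGG22}]\label{rep}
There is $c_0>0$ such that, for every $K$ and for $(\lambda,\beta)$ close enough to $(0,\beta_0)$,
\[
\langle\sigma_Y\rangle_\Lambda=\frac{\int d\phi\;e^{\frac12(\phi,\sA^\beta\phi)+\cU_\Lambda(\phi)}\,\phi_-(y_1)\cdots\phi_-(y_m)}{\int d\phi\;e^{\frac12(\phi,\sA^\beta\phi)+\cU_\Lambda(\phi)}} .
\]
The polynomial $\cU_\Lambda$ is even and analytic in $(\lambda,\beta)$. It is a sum of monomials $t$, with degree $p_t$, coefficient $c_t$, and fields contained in a connected set $X_t$, such that
\[
\sup_z\sum_{t:\,z\in X_t}|c_t|K^{p_t}e^{c_0|X_t|}\le C_K|\lambda| .
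\]
Its kernels converge to those of $\cU_\bH$ near the lower boundary, and to those of a translation invariant $\cU_\infty$ in the bulk, with the same bounds. Both $\cU_\Lambda$ and $\cU_\bH$ differ from the restriction of $\cU_\infty$ (periodized, for $\Lambda$) by a sum with the same bound in which every $X_t$ touches the boundary.
\end{proposition}

This is \cite[Proposition 2.1 and Section 2.3]{CGG}, together with \cite[Proposition 3.1 and Lemma 3.2]{AGG22}, after the massive field has been integrated out. That field has an exponentially decaying covariance, and its integration is the estimate of Lemma \ref{step} below on the lattice scale. The cluster expansion behind these statements uses no reflection symmetry.

\subsection{Propagators: decompositions and dimensional bounds}

Let $b_0(k)=(1+t_1^0)^2/|1+t_1^0e^{\ii k}|^2$. Our reference operator is
\[
\sA=\sA[b,\delta],\qquad b=b_0+\ii v'\sin k,\qquad\delta=v\,b_0\sin k,
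\]
with $(v,v')$ in a small complex neighborhood of $(v_0,0)$, where $v_0=\sinh2\beta_0J_1$. At that point $\sA^{\beta_0}=t_2^0\sA$. The parameter $v'$ absorbs the shear that $V$ may generate.

The covariance $g_\infty=-\sA^{-1}$ on $\bZ^2$ has symbol $\sA/\det\sA$, because $\sA$ is traceless. For $k\in[0,2\pi]$, with $-k$ identified with $2\pi-k$, put $\Sigma=1+b(k)b(-k)+\delta^2$ and
\[
\Delta=\sqrt{\Sigma^2-4b(k)b(-k)},\qquad\rho=\frac{\Sigma-\Delta}{2b(-k)},\qquad u=\Big(1,\frac{\ii\delta}{b-\rho}\Big),\qquad h=\frac{\ii\delta}\Delta .
\]
For real parameters $\Delta>0$ and $b\ne\rho$ on $(0,2\pi)$, since $\delta$ vanishes there only at $\pi$, where $b>1$. Also $\Delta=2vk+O(k^2)$ as $k\downarrow0$. It follows that all these functions are analytic near $[0,2\pi]$, that $0<|\rho|\le e^{-c\dist(k,2\pi\bZ)}$, and that as $k\downarrow0$
\begin{equation}\label{smallk}
\rho(\pm k)=1-(v\mp\ii v')k+O(k^2),\qquad u(\pm k)\to(1,\pm\ii),\qquad h(\pm k)\to\pm\ii/2 .
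\end{equation}
The functions $\psi_k(z)=e^{\ii kz_1}\rho(k)^{z_2}u(k)$ solve $\sA\psi_k=0$. A hat will denote the horizontal Fourier transform. By residues, the $+$ row of $\hat g_\infty(k;0,z_2')$ is $h(k)\rho(-k)^{z_2'}u(-k)$ for $z_2'\geq1$. Hence the covariance in the half-plane is
\begin{equation}\label{gH}
g_\bH=g_\infty+g_E,\qquad g_E(z,z')=-\int_0^{2\pi}\frac{dk}{2\pi}\,h(k)\,\psi_k(z)\otimes\psi_{-k}(z').
\end{equation}
In particular, as $k\downarrow0$,
\begin{equation}\label{leg}
\hat g_{\bH,--}(k;1,1)\to-\ii,\qquad \hat g_{\bH,\,\cdot\,-}(k;z_2,1)=-(1+O(k))\,\rho(k)^{z_2}u(k)\quad(z_2\ge2).
\end{equation}

Let $\gamma$ be a large integer and $\ell_n=\gamma^n$. On $\Lambda$ we take real parameters, and we let $n^*$ be the largest $n$ with $\ell_n\le c_*\min(L,M)$, for a small constant $c_*$.

\begin{lemma}\label{dec}
On $\bZ^2$, $\bH$ and $\Lambda$, the covariance $-\sA^{-1}$ is a sum of antisymmetric kernels $g_n$, $n\ge1$ (with $n\le n^*$ on $\Lambda$), that have range at most $C\ell_n$, obey the boundary conditions, and satisfy
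\[
|\nabla_z^\alpha\nabla_{z'}^{\alpha'}g_n(z,z')|\le C_{\alpha,\alpha'}\,\ell_n^{-1-|\alpha|-|\alpha'|}.
\]
For $n\ne n^*$, the range is at most $\ell_n$, and $g_n$ agrees with its plane version at distance more than $\ell_n$ from the boundary.
\end{lemma}

\begin{proof}
The symbol of $g_\infty$ is smooth away from the origin, where it has order $-1$. Thus $|\nabla^\alpha g_\infty(z)|\le C_\alpha(1+|z|)^{-1-|\alpha|}$. The same bound holds for $g_E$ in terms of $z-\bar z'$, where $\bar z'=(z_1',-z_2')$. Indeed, each difference multiplies the integrand in \eqref{gH} by a factor vanishing at $0$ and $2\pi$. One uses the bound on $|\rho|$ if $|z_1-z_1'|\le z_2+z_2'$, and integrates by parts otherwise.

Take a smooth $\chi$, even in each coordinate, supported in the unit disc and equal to $1$ near $0$. On $\bH$ define
\[
g_1+\dots+g_n=g_\infty\,\chi\big((z-z')/\ell_n\big)+g_E\,\chi\big((z-\bar z')/\ell_n\big),
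\]
and on $\bZ^2$ omit the second term. The two cutoffs agree when $z_2=0$, so the boundary condition is preserved.

On $\Lambda$, for each antiperiodic momentum $k\in(-\pi,\pi)$, write the covariance as $\hat g_\infty+\hat g_E+\hat g_{E'}+\hat g_R$, where $g_{E'}$ is the analogous image term for the upper boundary. Then $\hat g_R$ is a combination of the homogeneous solutions $\rho(k)^{z_2}u(k)$ and $\rho(-k)^{M+1-z_2}(-u_-(-k),1)$. Its coefficients are fixed by the two boundary conditions. This linear system has determinant $1+|u_-|^2|\rho|^{2M+2}\ge1$, and its data are exponentials in $z_2'$ of size $O(e^{-c|k|M})$. So differences of $g_R$ of order $j$ are bounded by $CL^{-1}\sum_k|k|^je^{-c|k|M}\le CL^{-1-j}$.

By Poisson summation, the other three terms give alternating sums over horizontal translates by multiples of $L$. Pairing consecutive translates shows that all but the nearest contribute $O(L^{-1-j})$. We define $g_n$ for $n<n^*$ by cutting off $g_\infty,g_E,g_{E'}$ as above, and let $g_{n^*}$ be what remains.
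\end{proof}

\subsection{Counterterms and sources}

Substitute $\phi\to U\phi$ in Proposition \ref{rep}, with $U$ a constant $2\times2$ matrix. We have seven free parameters $\mathbf c=(\beta,U,v,v')$, close to $\mathbf c_0=(\beta_0,(t_2^0)^{-1/2}\mathrm{Id},v_0,0)$. Introduce Grassmann sources $\varphi_y$, $y\in Y$, and put
\[
\cV_1=\tfrac12\big(\phi,(U^T\sA^\beta U-\sA)\phi\big)+\cU(U\phi),\qquad B_{1,y}=\ii\varphi_y\,(U\phi)_-(y).
\]
Let $\varphi_S$ be the product over $S$ in decreasing order, and let $\E$ be the Gaussian expectation with covariance $-\sA^{-1}$. Then
\begin{equation}\label{gen}
e^{\cW(\varphi)}:=\frac{\E\,e^{\cV_1+\sum_yB_{1,y}}}{\E\,e^{\cV_1}}=\sum_{S\subset Y,\ |S|\text{ even}}\langle\sigma_S\rangle\,\varphi_S .
\end{equation}

\section{Multiscale expansion}\label{sec3}

We integrate the covariances $g_1,g_2,\dots$ in turn. Let $\E_n$ be Gaussian convolution with covariance $g_n$, let $\E_n^T$ be the corresponding truncated expectation, and put
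\[
\cR_n(\cV)=\log\E_ne^{\cV}=\sum_{r\ge1}\frac1{r!}\,\E^T_n(\cV;\dots;\cV).
\]
In infinite volume the series is the definition. After each step we remove the terms that contain no field $\phi$. Those without sources are discarded, and the others form $\cW_n(\varphi)$, so that $\cW=\sum_n\cW_n$. With this convention, the parts of degree zero and one in the sources obey
\[
\cV_{n+1}=\cR_n(\cV_n),\qquad B_{n+1,y}=D\cR_n(\cV_n)B_{n,y}.
\]
We write $\E_{[j,n)}$ and $\E_{\ge n}$ for convolution with the corresponding sums of covariances.

\subsection{Effective potentials and norms}

A \emph{field} is a forward difference $\nabla^\alpha\phi_\omega(z)$ with $|\alpha|\le4$. It may involve the vanishing values in rows $0$ and $M+1$; a field based in row $0$ is regarded as located in row $1$. A \emph{term} $t$ is a monomial in fields and sources, called its \emph{legs}, together with a coefficient $c_t$ and a finite connected \emph{support} $X_t$ containing the locations of the legs. A \emph{potential} is an even sum of terms. Two sums are identified if they have the same antisymmetrized kernels once the differences are expanded. We sometimes regard sources as part of the coefficient. They are then called \emph{absorbed}, and are not legs.

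For $\nu\in\{0,3/4\}$ put $K_n=K\ell_n^\nu$, and give the legs the weights
\[
w_n(\nabla^\alpha\phi)=K_n\ell_n^{-1/2}(\Theta\ell_n)^{-|\alpha|},\qquad w_n(\varphi)=K_n\ell_n^{1/2}.
\]
Define
\begin{equation}\label{norm}
\|\cV\|_{n,\tau}=\inf\ \sup_z\ K_n^{-2}\sum_{t:\,\dist(z,X_t)\le\ell_n}|c_t|\,e^{\mu|X_t|/(\tau\ell_n)}\prod_{f\in t}\frac{w_n(f)}\tau ,
\end{equation}
where the infimum is over the representations of $\cV$. We use three classes, in each of which the infimum is restricted accordingly:
\begin{itemize}
\item \emph{bulk} ($D=2$): translation invariant sums on $\bZ^2$;
\item \emph{edge} ($D=1$): every support touches the boundary;
\item \emph{point} ($D=0$): every support contains a given boundary site.
\end{itemize}
These are Banach spaces. We abbreviate $\|\cdot\|_n=\|\cdot\|_{n,1}$ and $\|\cdot\|'_n=\|\cdot\|_{n,\gamma^{1/4}}$.

Part of the exponential weight can absorb a power of $1+|X_t|/\ell_n$, at the cost of doubling $\tau$ and of a constant factor. In the same way, enlarging each support to a connected set of size at most $C_1|X_t|+C_2\ell_n$ costs a factor $2C_1$ in $\tau$ and a constant factor. Between two changes of scale we perform a bounded number of operations, each of which multiplies $\tau$ by a factor depending only on $C_\star$.

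We choose the constants in the following order. First $\mu=c_0/2$, decreased if necessary so that the quadratic part of $\cV_1$ has finite norm at $n=0$. Next $\gamma$ is taken so large that the total loss in $\tau$ just described is less than $\gamma^{1/4}$. Then $\Theta=12\gamma/\mu$, then $c_*$ is taken small, then $K$ large, and finally $\lambda_0$ small. The constants $C,c$ are independent of $n,K,\lambda,\Lambda,Y$, while $C_K$ may depend on $K$.

\begin{lemma}\label{step}
Let $K$ be large and $1/4\le\tau\le\gamma$.
\begin{enumerate}
\item[(a)] Convolution with any sum of the covariances $\pm g_j$, $j\ge n$, preserves the classes and has norm at most $1$ from $\|\cdot\|_{n,\tau}$ to $\|\cdot\|_{n,2\tau}$.
\item[(b)] For even potentials $F_1,\dots,F_r$,
\[
\frac1{r!}\|\E_n^T(F_1;\dots;F_r)\|_{n,2\tau}\le C^r\prod_i\|F_i\|_{n,\tau}.
\]
If one $F_i$ is of edge or point class, then so is the result.
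\end{enumerate}
These bounds include the terms with no fields.
\end{lemma}

\begin{proof}
Let $\ell=\ell_j$. By the discrete Sobolev inequality on a square of side $\ell$, every field can be written as
\[
\nabla^\alpha\phi(z)=\ell^{-|\alpha|}\sum_{|\alpha'|\le6,\ z'}e(\alpha',z')\,\ell^{|\alpha'|-1}\nabla^{\alpha'}\phi(z'),\qquad\|e\|_2\le C .
\]
By Lemma \ref{dec} and Schur's test, the matrix $\ell^{|\alpha'|+|\alpha''|-2}\nabla^{\alpha'}\nabla^{\alpha''}g_j$ has operator norm at most $C/\ell$. So the $g_j$-covariance of two fields is a scalar product of vectors of length at most $C\ell_j^{-1/2-|\alpha|}$. Taking direct sums over $j\ge n$ gives vectors of length at most $C_0w_n(f)/K_n$. By the Gram--Hadamard inequality, a Pfaffian of covariances is bounded by the product of these lengths. Assume $C_0/K\le1/(4\gamma)$. Each field is either kept or contracted, and $1/(2\tau)+C_0/K\le1/\tau$. This proves (a).

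For (b) we use the Battle--Brydges--Federbush formula, in the Pfaffian form of \cite[Lemma 3]{GMT}. It writes a truncated expectation of $r$ monomials as a sum over trees of $r-1$ lines joining their fields. Each summand is, up to sign, the product of the covariances on the lines, times an average of Pfaffians of the other contracted fields. In these Pfaffians the covariances are multiplied by scalar products of unit vectors, so the Gram bound persists. As the new support we take the union of the old ones and of shortest paths along the lines. Each line adds at most $C\ell_n$ to its size.

Consider a vertex with $p$ legs and degree $d_i$ in the tree. Choosing its tree legs, and then its kept and contracted legs, gives a factor at most
\[
\binom p{d_i}d_i!\Big(\frac3{4\tau}\Big)^{p-d_i}\le d_i!\,(4\tau)^{d_i}\tau^{-p}.
\]
Root the tree at a vertex near the point $z$ in \eqref{norm}, and sum from the leaves inward. A line gives $C_0^2K_n^{-2}$, and by the finite range the sum over the vertex beyond it gives $CK_n^2\|F_i\|_{n,\tau}$. Finally, there are $(r-2)!/\prod(d_i-1)!$ trees with given degrees, so $\sum_{\rm trees}\prod d_i!\le C^rr!$.
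\end{proof}

Thus $\cR_n$ is analytic on a ball of fixed radius, and $\cR_n-\E_n$ vanishes to second order at $0$.

Let $\chi_n$ be a function of $z_2$ with values in $[0,1]$ that vanishes within distance $5$ of the boundary and outside the domain, equals $1$ beyond distance $C\Theta\ell_n$, and satisfies $|\nabla^\alpha\chi_n|\le(10\Theta\ell_n)^{-|\alpha|}$ for $|\alpha|\le4$. For a bulk potential put $(\iota_n\cV^\infty)(\phi)=\cV^\infty(\chi_n\phi)$. On $\Lambda$ we keep one term from each orbit under translation by $L$. Supports are projected onto the domain. By Leibniz' rule, $\iota_n$ and $\iota_{n+1}$ are bounded on scale $n$, with a bounded loss in $\tau$. We write
\[
\cV_n=\iota_n\cV_n^\infty+\cV_n^E,\qquad\cV_{n+1}^\infty=\cR_n(\cV_n^\infty),
\]
where the second equation is the flow on $\bZ^2$.

\begin{lemma}\label{edge}
For $n\ne n^*$, $\cV_{n+1}^E$ is an analytic function of $(\cV_n^\infty,\cV_n^E)$ on a ball of fixed radius in $\|\cdot\|_n$, with values in the edge class, and
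\[
\|\cV_{n+1}^E-\E_n\cV_n^E\|_n'\le C\big(\|\cV_n^\infty\|_n+\|\cV_n^E\|_n^2\big).
\]
\end{lemma}

\begin{proof}
Each term of $\cR_n(\iota_n\cV_n^\infty+\cV_n^E)-\cR_n(\iota_n\cV_n^\infty)$ contains an edge vertex, so Lemma \ref{step} applies. It remains to compare $\cR_n(\iota_n\cV_n^\infty)$ with $\iota_{n+1}\cR_n(\cV_n^\infty)$. Both are sums over trees of terms of $\cV_n^\infty$. Trees of total size less than $L/4$ that stay at distance $C\Theta\ell_{n+1}$ from the boundary have the same value in both, by Lemma \ref{dec}, and cancel. Any other tree can be joined to the boundary by a path of length at most $C\ell_n$ plus $4C_\star$ times its size. This is an admissible enlargement of its support.
\end{proof}

\subsection{Local-irrelevant decomposition}

A monomial with $p$ fields, $q$ differences in total, and $r\le1$ source legs has \emph{order}
\[
o=\frac{p-r}2+q-D-\nu(p+r-2).
\]
Call it \emph{reduced} if it contains at most one undifferentiated field of each component and, in the edge and point classes, none of the component that vanishes on the boundary touched by its support. Then $q\ge p-2$ in the bulk class and $q\ge p-1$ otherwise. In particular $o\ge3p/4-C$. The reduced monomials of low order are as follows.
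\begin{center}
\begin{tabular}{l|l|l}
class&$\nu=0$: those with $o<3$&$\nu=3/4$\\\hline
bulk&$p=2$, $o=q-1$;\quad $p=4$, $q=o=2$&$o\ge1/2$, unless $p=2$, $q\le1$\\
edge&$p=2$, $o=q\ge1$&$o\ge1$\\
point, $r=1$&$p=1$, $o=q\ge0$&$o\ge1$, except for $\varphi\phi_-$
\end{tabular}
\end{center}
In the point class with $r=0$ and $\nu=0$ we have $o\ge1/2$, and $o\ge2$ if $p$ is even. A \emph{local polynomial} is a combination of monomials whose fields are based at a single site, summed over translations in the $D$ directions of the class.

\begin{lemma}\label{lin}
Let $0<\theta\le3$ if $\nu=0$, and $0<\theta\le1$ if $\nu=3/4$. Let $N_j$, $j\ge0$, belong to one class, with a fixed $r\le1$, and let
\[
\cX_1=N_0,\qquad\cX_{n+1}=\E_n\cX_n+N_n .
\]
In the edge class with $\theta>1$, assume horizontal translation invariance on $\bH$. There are local polynomials $\cL_j=\sum_{o<\theta}\cL_{j,o}$, made of reduced monomials of order $o$, such that $\|\cL_{j,o}\|_n\le C\gamma^{-o(n-j)}\|N_j\|_j'$ for all $n$, and
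\begin{equation}\label{onej}
\|\E_{[j+1,n)}N_j-\E_{\ge n}^{-1}\cL_j\|_n\le C\gamma^{-\theta(n-j)}\|N_j\|_j',\qquad n>j.
\end{equation}
Consequently, let $\bar o$ be the largest order below $\theta$, and put $\cL=\sum_j\cL_j$. Whenever the right side is finite,
\begin{equation}\label{duh}
\|\cX_n-\E_{\ge n}^{-1}\cL\|_n\le C\sum_{j<n}\gamma^{-\theta(n-j)}\|N_j\|_j'+C\sum_{j\ge n}\gamma^{\bar o(j-n)}\|N_j\|_j' .
\end{equation}
If no order is below $\theta$, then $\cL=0$ and the second sum is absent.
\end{lemma}

\begin{proof}
Write $\E_{[j+1,n)}N_j=\E_{\ge n}^{-1}\tilde N$ with $\tilde N=\E_{\ge j+1}N_j$. Lemma \ref{step}(a) bounds $\tilde N$ on scale $j$. We transform its terms in three steps, making all choices covariantly under translations.

\emph{Reduction.} Order the undifferentiated fields of one component along a walk of length at most $2|X|$ that covers the support $X$. By anticommutativity,
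\[
f_1f_2\cdots f_l=f_1(f_2-f_1)\cdots(f_l-f_{l-1}).
\]
Write each bracket as a sum of first differences along the walk. In the edge and point classes we start the walk at the boundary. For the component that vanishes there, $f_1$ is then also a sum of differences. A segment of length $s$ costs $s/(\Theta\ell_j)\le e^{s/(\Theta\ell_j)}$. The total cost is at most $e^{6|X|/(\Theta\ell_j)}$, uniformly in the degree. By the choice of $\Theta$, this is absorbed by doubling $\tau$. All terms are now reduced.

\emph{Localization.} A term of order below $\theta$ has $p\le4$ and $q\le3$. Mark a site of its support, on the boundary in the edge class and at the given site in the point class. Move its fields to that site one at a time, along paths in the support. The result is a local monomial of the same order, plus terms with one more difference, at a cost $C(1+|X|/\ell_j)$. After at most four repetitions we have $\tilde N=\cL_j+\tilde N'$, where all terms of $\tilde N'$ have order at least $\theta$. Moreover $\|\tilde N'\|_{j,\gamma^{1/2}}$ and $\|\cL_{j,o}\|_j$ are at most $C\|N_j\|'_j$.

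\emph{Change of scale.} A ball of radius $\ell_n$ is covered by $C\gamma^{2(n-j)}$ balls of radius $\ell_j$. In the edge class only $C\gamma^{n-j}$ boundary balls are needed for each boundary interval of length $\ell_n$, and distant intervals are summed using the exponential weight. In the point class one ball suffices. Together with the change of weights, passing from $\|\cdot\|_{j,\gamma^{1/2}}$ to $\|\cdot\|_{n,1/2}$ multiplies a term by at most
\[
C(2\gamma^{1/2})^{p+1}\gamma^{-o(n-j)}\le C'\gamma^{-\theta(n-j)}.
\]
Here we used $o\ge\max(\theta,3p/4-C)$ and $n>j$. Applying Lemma \ref{step}(a) to $\E_{\ge n}^{-1}\tilde N'$ gives \eqref{onej}. The norm of a local polynomial of order $o$ scales as $\ell_n^{-o}$, which gives the bound on $\cL_{j,o}$. Finally, \eqref{duh} follows from $\cX_n=\sum_{j<n}\E_{[j+1,n)}N_j$.
\end{proof}

Note that $\E_{\ge n}^{-1}\cL=\E_{[1,n)}(\E_{\ge1}^{-1}\cL)$ is the linear evolution of a local bare potential.

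\subsection{The renormalized flow and the half-plane limit}

\begin{proposition}\label{flow}
Let $\nu=3/4$. There are analytic functions $\mathbf c(\lambda)$ and $Z(\lambda)$, real for real $\lambda$, with $\mathbf c(0)=\mathbf c_0$ and $Z(0)=(t_2^0)^{-1/2}$, such that on $\bH$
\[
\|\cV_n^\infty\|_n+\|\cV_n^E\|_n+\|B_{n,y}-\ii Z\varphi_y\phi_-(y)\|_n\le C_K|\lambda|\,\ell_n^{-1/2}.
\]
For real $\lambda$, the bound on $\cV_n^E$ also holds on $\Lambda$, for $n\le n^*$.
\end{proposition}

\begin{proof}
Consider bulk sequences $(\cV_n^\infty)_{n\ge1}$ with norm $\sup_n\ell_n^{1/2}\|\cV_n^\infty\|_n$. Let $N_0$ be the bare plane potential, which depends on $(\lambda,\mathbf c)$, and let $N_n=\cR_n(\cV_n^\infty)-\E_n\cV_n^\infty$. Then $\|N_n\|_n'\le C\|\cV_n^\infty\|_n^2$. Apply Lemma \ref{lin} with $\theta=1/2$. In this case $\cL_j$ is determined by the first-order Taylor polynomial, at zero momentum, of the symbol of the quadratic part of $\E_{\ge j+1}N_j$. In particular it does not depend on the representation. Such a polynomial has the form
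\[
\mathfrak m\begin{pmatrix}0&1\\-1&0\end{pmatrix}+\ii k\,\Gamma_1+\ii k_2\Gamma_2,\qquad\Gamma_1,\Gamma_2\text{ symmetric},
\]
and has seven coefficients. We solve
\[
\cV_n^\infty=\cX_n-\cL\quad(n\ge1),\qquad\cL=0 .
\]
By \eqref{duh}, the maps $(\cX_n-\cL)_n$ and $\cL$ are analytic in $\lambda$, $\mathbf c$ and the sequence. At $(0,\mathbf c_0,0)$ they vanish, and so do their derivatives with respect to the sequence.

It remains to check that $\partial_{\mathbf c}\cL$ is invertible there. Put $\mathsf e=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\mathsf f=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The operator $\sA$ has $\mathfrak m=0$, $\Gamma_1=v\mathsf e-v'\mathsf f$ and $\Gamma_2=\mathsf f$. Only $\beta$ changes $\mathfrak m$, and it does so at a nonzero rate, since $t_2-(1-t_1)/(1+t_1)$ has positive derivative. A relative variation $\mathsf u$ of $U$ changes $\Gamma_i$ by $\mathsf u^T\Gamma_i+\Gamma_i\mathsf u$. For $i=2$ this map is onto the symmetric matrices, with kernel spanned by $\mathsf e$. The variation $\mathsf u=\mathsf e$ changes $\Gamma_1$ by $2v_0\mathrm{Id}$, and $v,v'$ supply the two remaining directions. The analytic implicit function theorem now gives $\mathbf c(\lambda)$ and the bulk bound. Reality follows from uniqueness.

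By Proposition \ref{rep}, $\|\cV_1^E\|_0'\le C_K|\lambda|$ in the edge class. Lemmas \ref{edge} and \ref{lin}, with $\theta=1$, give
\[
\|\cV_n^E\|_n\le C_K|\lambda|\ell_n^{-1/2}+C\sum_{1\le j<n}\gamma^{-(n-j)}\|\cV_j^E\|_j^2 ,
\]
and the edge bound follows by induction.

Finally, $\|B_{n+1,y}-\E_nB_{n,y}\|_n'\le C_K|\lambda|\ell_n^{-1/2}\|B_{n,y}\|_n$. Apply Lemma \ref{lin} with $\theta=1$ to $B_{n,y}-\ii Z(0)\varphi_y\phi_-(y)$. The only local monomial is $\varphi_y\phi_-(y)$, of order $0$. By induction $\|B_{n,y}\|_n\le C$, and then \eqref{duh} gives $Z$ and the last bound.
\end{proof}

From now on $\mathbf c=\mathbf c(\lambda)$, and $\beta_c(\lambda)$ is its first component. The bounds just proved imply the same bounds for $\nu=0$. They also show that the terms of $\cV_n$ and $B_{n,y}$ with at least four legs satisfy
\begin{equation}\label{four}
\|\cV_n^{(\ge4)}\|_n'+\|B_{n,y}^{(\ge4)}\|_n'\le C_K\ell_n^{-2}\qquad(\nu=0),
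\end{equation}
because their norm is smaller by a factor $\ell_n^{-3/2}$ for $\nu=0$ than for $\nu=3/4$.

\begin{proposition}\label{limit}
On $\bH$, and uniformly on $\Lambda$, the coefficient of $\varphi_S$ in $\cW_n$ is at most $C_{K,m}\ell_n^{-1/2}e^{-c\diam S/\ell_n}$. For real $\lambda$ the finite volume correlations converge to those given by \eqref{gen} with $\cW=\sum_n\cW_n$ on $\bH$. The latter are analytic in $\lambda$.
\end{proposition}

\begin{proof}
Take $\nu=0$ and absorb all sources. The coefficient $\cX_{n,S}$ of $\varphi_S$ in the effective potential is of point class, and its supports contain $S$. We show by induction on $|S|$ that $\|\cX_{n,S}\|_n\le C_{K,m}\ell_n^{-1/2}$. The difference $\cX_{n+1,S}-\E_n\cX_{n,S}$ is bounded by $C_K|\lambda|\ell_n^{-1/2}\|\cX_{n,S}\|_n$ plus products of at least two lower coefficients, which are $O(\ell_n^{-1})$. Lemma \ref{lin} with $\theta=1/2$ and Gronwall's inequality close the induction. Lemma \ref{step} then bounds $\cW_n$, with the decay in $\diam S$ coming from the exponential weight.

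For fixed $n$, the kernels on $\Lambda$ converge pointwise to those on $\bH$. This holds for $n=1$ by Proposition \ref{rep}. It passes from $n$ to $n+1$ by dominated convergence, because Lemma \ref{step} bounds uniformly the tails in the number of vertices, in their degrees and in their sizes. The uniform bound on $\cW_n$ lets us sum over $n$, and also gives analyticity.
\end{proof}

\section{Correlation functions}\label{sec4}

We now work on $\bH$, with $\lambda$ complex.

\subsection{The two-point function}

In this subsection $\nu=0$, constants may depend on $K$, and $\tilde O(\ell_n^{-j})$ means $O(n^C\ell_n^{-j})$. The triple $\sX_n=(\cV_n^\infty,\cV_n^E,B_{n,0})$ obeys a recursion $\sX_{n+1}=\mathcal F_n(\sX_n)$. The maps $\mathcal F_n$ are uniformly analytic, from $\|\cdot\|_n$ to $\|\cdot\|_n'$, near their common fixed point $\sX^{[0]}=(0,0,\ii Z\varphi_0\phi_-(0))$.

\begin{lemma}\label{match}
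There are triples $\mathsf P_1,\mathsf P_2$ of local polynomials, bounded uniformly in $\lambda$, with the following properties. They are quadratic in the legs, except for a quartic bulk part of $\mathsf P_2$. If $\sX_n^{[j]}$ is the coefficient of $s^j$ in the flow started from $\sX^{[0]}+s\mathsf P_1+s^2\mathsf P_2$, then
\[
\sX_n^{[j]}=\tilde O(\ell_n^{-j})\quad(j=1,2),\qquad\sX_n-\sX^{[0]}-\sX_n^{[1]}-\sX_n^{[2]}=\tilde O(\ell_n^{-3}).
\]
\end{lemma}

\begin{proof}
The nonlinear term in the bulk recursion is $O(\ell_n^{-1})$. By \eqref{duh} with $\theta=1$, whose local part vanishes by the choice of $\mathbf c$, we get $\cV_n^\infty=\tilde O(\ell_n^{-1})$. Applying \eqref{duh} to the other two components in turn gives $\sX_n-\sX^{[0]}=\tilde O(\ell_n^{-1})$.

The derivative $\mathcal F_n'$ at $\sX^{[0]}$ is triangular, with $\E_n$ on the diagonal. Suppose that $\mathsf D_{n+1}=\mathcal F_n'\mathsf D_n+\tilde O(\ell_n^{-\theta})$, with $\theta\in\{2,3\}$. Then $\mathsf D_n$ equals, up to $\tilde O(\ell_n^{-\theta})$, the evolution under $\mathcal F'_n$ of a bare triple of the form $\E_{\ge1}^{-1}\cL$, with $\cL$ local of order less than $\theta$. To see this, apply Lemma \ref{lin} to the bulk component, and subtract the evolution of the resulting bulk polynomial from all three components. The remaining bulk component now enters the other equations as a forcing $\tilde O(\ell_n^{-\theta})$. Repeat for the edge component, and then for the source component.

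Use this first with $\mathsf D_n=\sX_n-\sX^{[0]}$ and $\theta=2$. It gives $\mathsf P_1$, with $\sX_n-\sX^{[0]}-\sX_n^{[1]}=\tilde O(\ell_n^{-2})$, and hence $\sX_n^{[1]}=\tilde O(\ell_n^{-1})$. Next let
\[
\mathsf Y_{n+1}=\mathcal F_n'\mathsf Y_n+\tfrac12\mathcal F_n''[\sX_n^{[1]},\sX_n^{[1]}],\qquad\mathsf Y_1=0.
\]
By Taylor's formula, $\mathsf D_n=\sX_n-\sX^{[0]}-\sX_n^{[1]}-\mathsf Y_n$ satisfies the hypothesis with $\theta=3$. This gives $\mathsf P_2$, and $\sX_n^{[2]}$ is $\mathsf Y_n$ plus the evolution of $\mathsf P_2$. The bound on $\sX_n^{[2]}$ follows by subtraction. The degrees are read from the table preceding Lemma \ref{lin}.
\end{proof}

The two sources $\varphi_x,\varphi_0$ are first joined at step $n$ in the expression $D^2\cR_n(\cV_n)[B_{n,x},B_{n,0}]$. With both sources absorbed, its norm is at most $C\ell_n^{-1}e^{-c|x|/\ell_n}$. Denote its field-independent part by $G_n^{\rm dir}(x)\varphi_x\varphi_0$. The rest is propagated by the maps $D\cR_j(\cV_j)$, $j>n$. By Lemma \ref{lin} with $\theta=1$ and induction, it decays at least like $\gamma^{-(j-n)/2}$, provided only that the $\cV_j$ are uniformly small.

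Thus $G=\sum_nG_n$, where $G_n$ collects everything descending from step $n$. It is bilinear in $B_{n,x},B_{n,0}$, analytic in $(\cV_j)_{j\ge n}$ on a fixed ball of the supremum norm, and bounded by $C\ell_n^{-1}e^{-c|x|/\ell_n}$. Expanding $G_n$ to second order by Lemma \ref{match} and summing over $n$, we obtain for $x\ge2$
\begin{equation}\label{Gexp}
G=G^{[0]}+G^{[1]}+G^{[2]}+O(x^{-4}\log^Cx),\qquad G^{[j]}(x)=O(x^{-1-j}\log^Cx).
\end{equation}
Here $G^{[j]}$ is the coefficient of $s^j$ in the two-point function of the model with bare data $\sX^{[0]}+s\mathsf P_1+s^2\mathsf P_2$. It is the limit as $N\to\infty$, uniformly in $x$, of a finite sum of Feynman diagrams with covariance $g_1+\dots+g_N$.

A tree of vertices with two legs each has at most two legs left over. So the field-dependent part of $D^2\cR_n(\cV_n)[B_{n,x},B_{n,0}]$ contains a vertex with at least four legs. By \eqref{four} it gains a factor $\ell_n^{-2}$, and therefore
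\begin{equation}\label{dir}
\Big|G(x)-\sum_nG_n^{\rm dir}(x)\Big|\le C|x|^{-3}.
\end{equation}

\begin{lemma}\label{fourier}
The function $\hat G^{[j]}$ is odd and analytic on $(0,2\pi)$. For small $k>0$ it equals $f_j(k)+\tilde f_j(k)\log k$, with $f_j,\tilde f_j$ analytic at $0$ and $\tilde f_0=\tilde f_1=0$.
\end{lemma}

\begin{proof}
Oddness follows from the anticommutativity of the sources. Two summations by parts give $|\hat g_n(k;z_2,z_2')|\le C(\ell_n\dist(k,2\pi\bZ))^{-2}$, and $\hat g_n$ has range $\ell_n$. Hence $\sum_n\hat g_n(k)$ converges to $\hat g_\bH(k)$ in operator norm, locally uniformly on $(0,2\pi)$. The series $\sum_ng_n(z,z')$ converges uniformly. We may therefore evaluate the diagrams with $g_\bH$, for $k\in(0,2\pi)$. Since $G^{[j]}$ is square summable by \eqref{Gexp}, this determines it.

All vertices have finite range and are independent of $z_2$ for large $z_2$. The diagrams are chains of at most two quadratic vertices, together with the quartic vertex with two of its legs contracted. If these legs are contracted by $g_\infty$, the latter diagram is again a chain.

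Consider sequences that, for large $z_2$, equal $\rho(k)^{z_2}$ times a polynomial in $z_2$. The quadratic vertices and $\hat g_\bH(k)$ preserve this form. Summing the geometric series introduces only powers of $(1-\mathsf r(k))^{-1}$, where $\mathsf r(k)=\rho(k)\rho(-k)$. So every chain is analytic on $(0,2\pi)$ and meromorphic at the endpoints.

If the two legs are contracted by $g_E$, insert \eqref{gH} and sum over $z_2$. Up to an analytic function, the result is
\begin{equation}\label{tad}
\int_0^{2\pi}\frac{\Phi(k,k')}{1-\mathsf r(k)\mathsf r(k')}\,dk',
\end{equation}
with $\Phi$ analytic near $[0,2\pi]^2$. By \eqref{smallk}, near $(0,0)$ the denominator is a nonvanishing factor times $k'+k(1+O(k))$, and similarly near $k'=2\pi$. Subtracting these simple poles shows that \eqref{tad} has the form $f+\tilde f\log k$, with $f,\tilde f$ analytic. Finally, square summability excludes a pole of $f_j$ at $0$.
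\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We have $G^{[j]}(x)=\frac\ii\pi\int_0^\pi\hat G^{[j]}(k)\sin kx\,dk$. Its asymptotic expansion comes from $k=0$, where a term $k^l$ contributes to the integral
\[
\Gamma(l+1)\cos(\pi l/2)\,x^{-l-1},
\]
and a term $k^l\log k$ contributes the derivative of this expression in $l$. Thus $1$ gives $x^{-1}$, the term $k$ gives nothing, and $k^2$ gives $-2x^{-3}$. The terms $\log k$ and $k\log k$ would give nonzero multiples of $x^{-1}\log x$ and $x^{-2}$. They can occur only for $j=2$, where \eqref{Gexp} excludes them. The term $k^2\log k$ gives $(2\log x+{\rm const})x^{-3}$, and higher terms give $O(x^{-4})$.

By \eqref{leg} and \eqref{Gexp}, the leading coefficient is $a=Z^2/\pi$. All bounds are uniform in $\lambda$, so \eqref{two} follows. The functions $\kappa,\kappa_0$ are analytic, being uniform limits of analytic functions. At $\lambda=0$ we have $\hat G=Z^2\hat g_{\bH,--}(k;1,1)$, which has no logarithm, so $\kappa(0)=0$.
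\end{proof}

\subsection{Minors of the limiting Pfaffian}

The proof of the next lemma starts from the commutator identity that underlies Montgomery and Vaughan's proof of Hilbert's inequality \cite{MV}.

\begin{lemma}\label{minors}
For every finite $Q\subset\mathbb R$ of even cardinality, $P(Q)>0$. For every interval $I$ of length $|I|$,
\[
\sum_{\{y,y'\}\subset Q\cap I}P(Q\setminus\{y,y'\})^2\le|I|^2\,P(Q)^2 .
\]
\end{lemma}

\begin{proof}
Center $I$ at the origin. Let $\mathsf H=(1_{y\ne y'}/(y-y'))$ and $\mathsf Y={\rm diag}(y)$. Then
\[
[\mathsf Y,\mathsf H]=\mathbf1\mathbf1^T-{\rm Id}.
\]
The kernel of $\mathsf H$ has even dimension. If it were nontrivial, it would contain some $f\ne0$ orthogonal to $\mathbf1$, and we would get $0=f^T[\mathsf Y,\mathsf H]f=-|f|^2$. So $P$ never vanishes on the connected set of ordered configurations. It is positive when consecutive points form tight pairs, and hence everywhere.

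Let $\mathsf J=\mathsf H^{-1}$, so that $|\mathsf J_{yy'}|=P(Q\setminus\{y,y'\})/P(Q)$, and let $\mathbf w=\mathsf J\mathbf1$. Multiplying the commutator identity by $\mathsf J$ on both sides gives
\[
\mathsf J^T\mathsf J=\mathbf w\mathbf w^T-[\mathsf Y,\mathsf J].
\]
Let $\Pi$ be the projection on the coordinates in $Q\cap I$. Choose a unit vector $e$ in its range such that $\Pi\mathbf w$ is a multiple of $e$, and put $\Pi'=\Pi-ee^T$. Then $\Pi'\mathbf w=0$. Since $[\mathsf Y,\mathsf J]$ has zero diagonal,
\[
\|\mathsf J\Pi'\|_{\rm HS}^2=e^T[\mathsf Y,\mathsf J]e=2(\mathsf Ye)^T\mathsf Je\le|I|\,|\Pi\mathsf Je|=|I|\,|\Pi'\mathsf Je| ,
\]
where the last step uses $e^T\mathsf Je=0$. Put $\xi=|\Pi'\mathsf Je|$ and $\xi'=\|\Pi'\mathsf J\Pi'\|_{\rm HS}$. The left side is at least $\xi^2+\xi'^2$, so $\xi^2+\xi'^2\le|I|^2$. The sum to be bounded, divided by $P(Q)^2$, is $\frac12\|\Pi\mathsf J\Pi\|_{\rm HS}^2=\xi^2+\xi'^2/2$.
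\end{proof}

For even sets $S\subset Q\subset Y$ put
\[
\omega_Q(S)=(2\pi)^{|S|/2}\,\frac{P(Q\setminus S)}{P(Q)},
\]
and put $\omega_Q(S)=0$ if $S\not\subset Q$. For disjoint $S,S'$ we have the chain rule
\begin{equation}\label{chain}
\omega_Q(S\cup S')=\omega_Q(S)\,\omega_{Q\setminus S}(S').
\end{equation}
Therefore
\[
\Big|\sum_SF_S\varphi_S\Big|_*=\max_Q\sum_S\omega_Q(S)|F_S|
\]
is a submultiplicative norm on even polynomials in the sources.

Partition the boundary into intervals of length $\ell$, and let $m_I=|Y\cap I|$. For two such intervals $I,I'$ that are $j$ steps apart, Lemma \ref{minors} and the Cauchy--Schwarz inequality give
\begin{equation}\label{pair}
\sum_{y\in Y\cap I,\ y'\in Y\cap I',\ y\ne y'}\omega_Q(\{y,y'\})\le C(1+j)\,\ell\,\sqrt{m_Im_{I'}} .
\end{equation}
In particular
\begin{equation}\label{pairsum}
\sum_{y>y'}\omega_Q(\{y,y'\})\,e^{-c(y-y')/\ell}\le Cm\ell .
\end{equation}
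Summing over dyadic $\ell\ge d$, we obtain for $i=0,1$
\begin{equation}\label{dyadic}
\sum_{y>y'}\omega_Q(\{y,y'\})\,\frac{\log^i(1+y-y')}{(y-y')^3}\le Cm\,\frac{\log^i(1+d)}{d^2}.
\end{equation}

\subsection{The flow with many sources}

\begin{proposition}\label{many}
There are even polynomials $\vartheta_y$ and $\cW'$ in the sources, without constant terms, such that $|\vartheta_y|_*\le C_Kd^{-2}$, $|\cW'|_*\le C_Kmd^{-2}$, and
\[
\cW=\sum_{y>y'}(1+\vartheta_y)(1+\vartheta_{y'})\,G(y-y')\,\varphi_y\varphi_{y'}+\cW' .
\]
\end{proposition}

\begin{proof}
Take $\nu=3/4$. We allow each term an absorbed factor $\varphi_{S_t}$ with $|S_t|$ even. In \eqref{norm} we replace $|c_t|$ by $\omega_Q(S_t)|c_t|$, and take the supremum over $Q$ together with that over $z$. Lemmas \ref{step} and \ref{lin} remain valid. The linear operations do not change $S_t$. In a tree, we factor $\omega_Q$ by \eqref{chain}, with each vertex preceding its descendants, and sum over the vertices in the reverse order.

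\emph{Step 1: the recursion.} We write the effective potential on scale $n$ as
\[
\cV_n+E_n+\sum_y(B_{n,y}+F_{n,y}),\qquad E_1=F_{1,y}=0 .
\]
Every term of $E_n$ and $F_{n,y}$ has a nonempty absorbed set. The terms of $E_n$ have no source leg, and their supports meet $Y$, so $E_n$ is of edge class. The terms of $F_{n,y}$ have the single source leg $\varphi_y$. Since the sources are nilpotent, one step of integration gives exactly
\[
\cR_n(\cV_n+E_n)+\sum_{S\ne\emptyset}T_{n,S},\qquad T_{n,S}=D^{|S|}\cR_n(\cV_n+E_n)\big[(B_{n,y}+F_{n,y})_{y\in S}\big].
\]
For even $|S|$ we absorb all of $S$, and put the field-dependent part of $T_{n,S}$ into $E_{n+1}$. For odd $|S|\ge3$ we absorb all of $S$ except $y=\min S$, and put $T_{n,S}$ into $F_{n+1,y}$. We also put $\cR_n(\cV_n+E_n)-\cR_n(\cV_n)$ into $E_{n+1}$, and $T_{n,\{y\}}-B_{n+1,y}$ into $F_{n+1,y}$. As always, field-independent terms go into $\cW_n$.

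Let $\epsilon_n=\min(\ell_n/d,d/\ell_n)^{1/4}$, so that $\sum_n\epsilon_n\le C$. For a small constant $\eta$ we prove by induction that
\begin{equation}\label{ind}
\|E_n\|_n\le\eta^2d^{-2}\epsilon_n,\qquad\|F_{n,y}\|_n\le\eta d^{-2}.
\end{equation}

\emph{Step 2: the bound on $T_{n,S}$.} Partition the boundary into intervals of length $\ell_n$. Let $r=|S|\ge2$ and $s_I=|S\cap I|$. For $y\in S\cap I$, multiply $B_{n,y}+F_{n,y}$ by a complex number of modulus $c/s_I$. The sum of these potentials over $y\in S$ has small norm $\|\cdot\|_{n,2}$: each interval contributes $O(c)$, and distant intervals are summed using the exponential weight. Lemma \ref{step}, Cauchy's estimate and $s^s\le e^ss!$ give, before $S$ is absorbed,
\begin{equation}\label{TS}
\|T_{n,S}\|_n'\le C^r\,e^{-c\diam S/\ell_n}\prod_Is_I! .
\end{equation}
A term with at least four legs must contain a vertex with at least four legs. By Proposition \ref{flow} and \eqref{ind}, such terms satisfy \eqref{TS} with the additional factor
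\[
\zeta_n=C_K|\lambda|\ell_n^{-1/2}+C\eta d^{-2}.
\]
This applies to all terms of $T_{n,S}$ with $r\ge2$, except for the field-independent part when $r=2$.

\emph{Step 3: absorbing the sources.} Fix the intervals $I_1\le\dots\le I_r$ that contain the points of $S$. The sum over such $S$ is $1/\prod s_I!$ times the sum over tuples of distinct points of $Y$ in these intervals. This cancels the factorials in \eqref{TS}. When $r$ is odd and $\min S$ is fixed, an extra factor at most $r$ remains.

Group the points to be absorbed in consecutive pairs, and sum over one pair at a time, using \eqref{chain} and \eqref{pair}. We have $m_I\le2\bar m$, where $\bar m=\max(1,\ell_n/d)$. An absorbed pair loses its weight $K_n^2\ell_n$, and so contributes a factor $C(1+j)\bar m/K_n^2$, where $j$ is the gap between its two intervals. The exponential in \eqref{TS} sums over all gaps, at a cost $C^r$. In the sum defining the edge norm, the position of $I_1$ is summed using the exponential weight. If $\ell_n<d$, the exponential also supplies a factor $C(\ell_n/d)^3$, because $\diam S\ge d$.

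Since $\bar m/K_n^2\le K^{-2}$, the sum over $r$ converges for large $K$. Hence the total contribution of the $T_{n,S}$, $r\ge2$, to $E_{n+1}$ or to $F_{n+1,y}$ has norm $\|\cdot\|'_n$ at most
\begin{equation}\label{force}
C\,\frac{\bar m}{K^2\ell_n^{3/2}}\,\min(1,\ell_n/d)^3\,\zeta_n\le\big(C_K|\lambda|+C\eta K^{-2}\big)d^{-2}\epsilon_n\le\eta^3d^{-2}\epsilon_n .
\end{equation}
The first inequality is checked separately for $\ell_n\ge d$ and $\ell_n<d$. The second holds if we take $K$ large given $\eta$, and then $\lambda_0$ small.

\emph{Step 4: closing the induction.} By Lemma \ref{step}, \eqref{ind} and \eqref{force},
\begin{align*}
\|E_{n+1}-\E_nE_n\|_n'&\le C\eta^3d^{-2}\epsilon_n,\\
\|F_{n+1,y}-\E_nF_{n,y}\|_n'&\le C\eta^2d^{-2}(\epsilon_n+\ell_n^{-1/2}).
\end{align*}
Apply Lemma \ref{lin} with $\theta=1$. For $E_n$ there is no local part, and $\epsilon_j\le\gamma^{(n-j)/4}\epsilon_n$ gives $\|E_n\|_n\le C\eta^3d^{-2}\epsilon_n$. For $F_{n,y}$ the local part has order $0$, and the summability of the forcing gives $\|F_{n,y}\|_n\le C\eta^2d^{-2}$. This proves \eqref{ind} for small $\eta$.

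We now fix $K$, and allow constants to depend on it. Write the total local part of $F_{n,y}$ as $\ii Z\vartheta_y\varphi_y\phi_-(y)$. Then $|\vartheta_y|_*\le Cd^{-2}$. By \eqref{duh} and Proposition \ref{flow},
\begin{equation}\label{Fclose}
\|F_{n,y}-\vartheta_yB_{n,y}\|_n\le Cd^{-2}\min(1,d/\ell_n)^{1/4}.
\end{equation}

\emph{Step 5: the field-independent terms.} There are three kinds of contribution to $\cW_n$.

First consider those of $\cR_n(\cV_n+E_n)-\cR_n(\cV_n)$. Their supports meet $Y$. Lemma \ref{step} with $\nu=0$ bounds their sum in $|\cdot|_*$ by $Cm\|E_n\|_n\le Cmd^{-2}\epsilon_n$.

Next consider those of $T_{n,S}$ with $r\ge4$. We repeat Step 3, now summing over $I_1$ as well. The prefactor $K_n^{-2}$ in \eqref{norm} compensates the factor $K_n^{-2}$ from the first pair. For that pair we keep $\sqrt{m_{I_1}m_{I_2}}$ in \eqref{pair}, whose sum over $I_1$ at a fixed gap is at most $m$. The remaining pairs give the left side of \eqref{force}. The total is again at most $Cmd^{-2}\epsilon_n$.

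Finally let $S=\{y>y'\}$. If we replace $E_n$ by $0$ and each $F_{n,y}$ by $\vartheta_yB_{n,y}$, the field-independent part of $T_{n,S}$ becomes
\[
(1+\vartheta_y)(1+\vartheta_{y'})\,G_n^{\rm dir}(y-y')\,\varphi_y\varphi_{y'} .
\]
By \eqref{ind} and \eqref{Fclose}, the error is $\varphi_y\varphi_{y'}$ times a polynomial of norm at most
\[
C\ell_n^{-1}e^{-c(y-y')/\ell_n}\,d^{-2}\min(1,d/\ell_n)^{1/4}.
\]
By \eqref{pairsum}, with the extra factor $(\ell_n/d)^3$ when $\ell_n<d$, these errors sum to at most $Cmd^{-2}\epsilon_n$.

Now sum over $n$. By \eqref{dir} and \eqref{dyadic}, replacing $\sum_nG_n^{\rm dir}$ by $G$ costs at most $Cmd^{-2}$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (iii)]
By \eqref{two}, $|G(x)-a/x|\le Cx^{-3}\log(1+x)$ for $x\ge1$. Proposition \ref{many} and \eqref{dyadic} therefore give
\[
\cW=\sum_{y>y'}\frac a{y-y'}(1+\vartheta_y)(1+\vartheta_{y'})\varphi_y\varphi_{y'}+\cW'',\qquad|\cW''|_*\le Cm\varepsilon_d .
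\]
The $\vartheta_y$ are even, so
\[
e^{\cW}=\sum_{S\subset Y,\ |S|\text{ even}}a^{|S|/2}P(S)\,\varphi_S\prod_{y\in S}(1+\vartheta_y)\,e^{\cW''} .
\]
By \eqref{gen}, $\langle\sigma_Y\rangle_\lambda$ is the coefficient of $\varphi_Y$. The summand $S=Y$ contributes $a^{m/2}P(Y)$. For the other summands put $S'=Y\setminus S$. Since $|a|\ge1/(2\pi)$ for small $\lambda$,
\[
|a|^{|S|/2}P(S)\le|a|^{m/2}P(Y)\,\omega_Y(S').
\]
The coefficient of $\varphi_{S'}$ in $\prod_{y\in S}(1+\vartheta_y)e^{\cW''}$ is bounded by the corresponding coefficient in $\prod_{y\in Y}(1+\vartheta_y)e^{\cW''}$, computed with all coefficients replaced by their absolute values and all signs ignored. By \eqref{chain}, $|\cdot|_*$ is submultiplicative for this sign-free product too. Hence
\begin{equation}\label{final}
\left|\frac{\langle\sigma_Y\rangle_\lambda}{a^{m/2}P(Y)}-1\right|\le e^{|\cW''|_*}\prod_{y\in Y}(1+|\vartheta_y|_*)-1\le e^{Cm\varepsilon_d}-1 .
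\end{equation}
This is (i).

For (iii), replace $(\vartheta,\cW')$ by $(s\vartheta,s\cW')$ in Proposition \ref{many}. The coefficient of $\varphi_Y$ in the exponential is $\langle\sigma_Y\rangle_\lambda$ at $s=1$, and $\Pf(G(y_i-y_j))$ at $s=0$. By the argument for \eqref{final}, it is at most $C|a|^{m/2}P(Y)e^{Cm\varepsilon_d}$ for $|s|\le\max(1,d^2/m)$. The Schwarz lemma in $s$ gives the factor $m/d^2$. The difference vanishes at $\lambda=0$, so the Schwarz lemma in $\lambda$, applied after division by $a^{m/2}$, gives the factor $|\lambda|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The correlation $\langle\sigma_Y\rangle_{0,t^*}$ is the Pfaffian of its two-point function. By \eqref{gH} and \eqref{leg} for that model, the Fourier transform of the two-point function is analytic on $[0,2\pi]$, and the function itself is $1/(\pi t_2^*x)+O(x^{-3})$. So \eqref{final}, with $\vartheta=0$, also holds for $Z_{\rm spin}^m\langle\sigma_Y\rangle_{0,t^*}$. Thus $R_\bH/(a^{m/2}P(Y))$ is analytic, is bounded by $2(e^{Cm\varepsilon_d}-1)$, and vanishes at $\lambda=0$. The Schwarz lemma gives the first inequality in \eqref{new}. The second follows from Hadamard's inequality, which gives $P(Y)^2\le(\pi^2/(3d^2))^{m/2}$.

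The lower bound on $R_\bH(\{d,0\})$ follows from (ii) and (iv). For the last claim, let $Y$ consist of $m/2$ pairs of length $d$, and send the pairs far apart. By Proposition \ref{limit}, $\langle\sigma_Y\rangle_\lambda\to G(d)^{m/2}$, while $P(Y)\to d^{-m/2}$. The ratio in \eqref{rel} therefore tends to $(dG(d)/a)^{m/2}$. By (ii) and (iv), this is at least $e^{c\lambda m\varepsilon_d}$ for large $d$.
\end{proof}

\appendix
\section{First order computation of $\kappa$}\label{app}

We prove Theorem \ref{main}(iv), writing $v=v_0$ and $t_2=t_2^0$. At criticality $v=(1-t_2^2)/(2t_2)$.

In the Grassmann representation, a product of distinct vertical bond variables $\sigma_z\sigma_{z+e_2}$ becomes the product of the factors $t_2+(1-t_2^2)\phi_+(z)\phi_-(z+e_2)$; see the proof of \cite[Proposition 2.1]{CGG}. The perturbation is a sum of products of two such variables. After the substitution $\phi\to t_2^{-1/2}\phi$, the derivative $\partial_\lambda\cV_1$ at $\lambda=0$ is therefore a quadratic form plus
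\begin{equation}\label{quartic}
-4\beta_0v^2\sum_{z_2\ge2}\sum_{z_1}\phi_+(z-e_2)\,\phi_+(z)\,\phi_-(z)\,\phi_-(z+e_2).
\end{equation}
The quadratic form has finite vertical range and an analytic horizontal symbol.

The multiscale series and the expansion \eqref{two} are uniform in complex $\lambda$, so both can be differentiated at $\lambda=0$. Since $\kappa(0)=0$, the coefficient of $x^{-3}\log x$ in $\partial_\lambda G$ is $a(0)\kappa'(0)$. On the other hand, $\partial_\lambda G$ is the derivative of the Gaussian two-point function plus the diagrams with one vertex $\partial_\lambda\cV_1$. By the proof of Lemma \ref{fourier}, the only logarithm in $\partial_\lambda\hat G$ comes from \eqref{quartic} with two legs contracted by $g_E$.

Let $\mathcal D_{z_2}(k,k')$ be the determinant of the four fields in \eqref{quartic}, evaluated on the four functions $\psi_{k'},\psi_{-k'},\psi_{-k},\psi_k$. By \eqref{gH}, \eqref{leg} and Laplace expansion, the contribution of this diagram to $t_2\,\partial_\lambda\hat G(k)$ is, up to an analytic function,
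\[
(1+O(k))\,(-4\beta_0v^2)\,\frac12\int_0^{2\pi}\frac{dk'}{2\pi}\,h(k')\sum_{z_2}\mathcal D_{z_2}(k,k').
\]
The integrand is invariant under $k'\to-k'$, so the two ends of the integral contribute equally. Subtract the first row of the determinant from the second, and the third from the fourth. For small $k,k'>0$, \eqref{smallk} shows that $\mathcal D_{z_2}$ is $(\mathsf r(k)\mathsf r(k'))^{z_2}$ times
\[
v^2\det\begin{pmatrix}1&1&1&1\\k'&k'&k&k\\ \ii&-\ii&-\ii&\ii\\ \ii k'&-\ii k'&-\ii k&\ii k\end{pmatrix}=-4v^2(k-k')^2,
\]
up to terms of degree at least three in $(k,k')$. To leading order, $h(k')=\ii/2$ and $1-\mathsf r(k)\mathsf r(k')=2v(k+k')$. The leading logarithm is thus that of
\[
\frac{2\ii\beta_0v^3}\pi\int_0^1\frac{(k-k')^2}{k+k'}\,dk',\qquad\text{namely}\qquad-\frac{8\ii\beta_0v^3}\pi\,k^2\log k .
\]
As in the proof of (ii), this contributes $16\beta_0v^3\pi^{-2}x^{-3}\log x$ to $t_2\,\partial_\lambda G(x)$. Since $t_2a(0)=1/\pi$, we conclude that $\kappa'(0)=16\beta_0v^3/\pi$. \qed

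\end{document}
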